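\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\Q/\Z}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\SL}{\mathbf{SL}}
\DeclareMathOperator{\GL}{\mathbf{GL}}
\DeclareMathOperator{\SU}{\mathbf{SU}}
\DeclareMathOperator{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\inv}{inv}
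\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}

\title{Reduced norms and strong approximation\\ over $p$-adic function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that, over the function field of a $p$-adic curve, strong approximation can fail for quotients of $\SL_n$ by semisimple simply connected groups. For stabilizers $\SL_1(A)$, and under a condition on the Picard group of the curve, he proved that a reciprocity obstruction describes this failure exactly. We give a short proof of both results that needs no theory of the Rost invariant. We work directly with reduced norms, and we read off the obstruction group from a single point with coordinates in $K(t)$. The same argument describes the closure of the rational points for an arbitrary curve, and shows that the condition on the Picard group cannot be dropped.
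\end{abstract}

\section{Introduction}

Let $K$ be the function field of a smooth proper geometrically integral curve $X$ over a $p$-adic field $k$. Over $K$, Galois cohomology in degree $3$ takes the part that the Brauer group plays over a number field. The resulting reciprocity obstructions were applied to tori by Harari, Scheiderer and Szamuely \cite{HSS15,HS16}, to quasi-split reductive groups by Tian \cite{Tia21}, and to homogeneous spaces by Linh \cite{Lin24}. These works concern the local-global principle and weak approximation. Strong approximation was taken up by Harari and Izquierdo \cite{HI19} for tori, and by Zhang \cite{Zha23} for homogeneous spaces. Tian \cite{Tia26} has since compared the obstruction used by Zhang with other cohomological obstructions.

We give a simpler proof of Zhang's main results, Theorems 1.1 and 1.2 of \cite{Zha23}. The first says that counterexamples to strong approximation exist. We obtain it with the curve and the set of places prescribed.

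\begin{thm}[Theorem \ref{failure}]\label{A}
For every $X$ and every non-empty finite set $S$ of closed points of $X$, there is a semisimple simply connected subgroup $H\subseteq\SL_4$ such that $\SL_4/H$ is stably rational and fails strong approximation away from $S$.
\end{thm}

For the second, let $H^3_\nr(Z)$ be the unramified cohomology of a smooth $K$-variety $Z$ with coefficients in $\QZ(2)$. Consider the classes that vanish on $Z_{K_v}$ for all $v\in S$, and let $\overline H^3_{\nr,S}(Z)$ be their group modulo the constant classes among them. Summing local values gives the \emph{reciprocity map}
\[
Z(\BA_K^S)\longrightarrow \overline H^3_{\nr,S}(Z)^D:=\Hom(\overline H^3_{\nr,S}(Z),\QZ),\qquad
(x_v)\longmapsto\Big(\alpha\mapsto\sum_{v\notin S}\inv_v\alpha(x_v)\Big).
\]
Write $I(S)$ for the greatest common divisor of the degrees of the points of $S$, and $I(X)$ for that of all closed points.

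\begin{thm}[Zhang; proved in \S\ref{application}]\label{B}
Let $A$ be a central simple $K$-algebra of exponent $m$ whose class lies in $\br X$. Embed $\SL_1(A)$ in a special, split, semisimple simply connected group $E$, and put $Z=E/\SL_1(A)$. Assume that $\Pic^0(X)/m=0$ (equivalently, that ${}_mH^1(k,\Pic\overline X)=0$). Then, for every non-empty set $S$ of closed points, the reciprocity map gives an exact sequence of pointed sets
\[
1\rightarrow\overline{Z(K)}^S\rightarrow Z(\BA_K^S)\rightarrow\overline H^3_{\nr,S}(Z)^D\rightarrow 1,
\]
and $\overline H^3_{\nr,S}(Z)$ is cyclic of order $\gcd(I(S)/I(X),m)$. Thus the reciprocity obstruction is the only one, and $Z(K)$ is dense in $Z(\BA_K^S)$ exactly when this order is $1$. This happens for some finite $S$, since $I(S)=I(X)$ for some finite $S$.
\end{thm}

The proof in \cite{Zha23} goes through cohomological invariants. It uses Rost's determination of the degree $3$ invariants of simply connected groups and their identification with $H^3_\nr(Z)$ \cite{GMS03}, the formula for the Rost invariant of $\SL_1(A)$, and a theorem of \cite{CTPS12} on the injectivity of that invariant over $K_v$. It also uses Harder's strong approximation theorem, and it descends $[A]$ to $\br k$ by a spectral sequence in order to compute local exponents. We replace all of this by three observations.
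\begin{enumerate}
\item The group $E$ is generated by affine lines. Along a line one can approximate by the Chinese remainder theorem, and an unramified class is constant.
\item A power series with constant term $1$ is a reduced norm. At the places of $K$ this determines the local orbits of $E$. At the places of $K(t)$, together with classical theorems of Faddeev and Amitsur, it determines $H^3_\nr(Z)$.
\item Under the hypothesis of Theorem \ref{B}, evaluating $A$ on divisors is a surjection between two groups of order $m$, and so is bijective.
\end{enumerate}
Like Zhang, we use the Bloch--Ogus theorem and Weil reciprocity, which underlie the definition of the obstruction. We also use Lichtenbaum's duality, which gives the surjectivity in the third observation.

The plan of comparing global and local orbits is that of \cite{Zha23}, and of \cite{CTX09} over number fields. Approximation along root subgroups is the classical argument for split groups. Quotients of Picard groups occur in a related way for quadratic forms in \cite{HLT23}. The statement of Proposition \ref{H3} is a known consequence of Rost's theorems; our proof adapts the residue method used by Serre and Garibaldi for the invariants of $\mu_n$ (Part 1 of \cite{GMS03}, and \cite{Gar09}). The results of \cite{Zha23} on tori and their classifying varieties are independent of the two theorems above, and we do not treat them.

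\section*{Preliminaries}

All fields have characteristic $0$. We collect the standard results on which the proofs rest.

\subsection*{Residues and unramified cohomology}
Write $H^3(F)=H^3(F,\QZ(2))$. For $a\in F^\times$ and $\beta\in\br F$ there is a cup product $(a)\cup\beta\in H^3(F)$. On a field $\kappa((\pi))$ with valuation $v$, the residue $\partial:H^3(\kappa((\pi)))\rightarrow\br\kappa$ kills $H^3(\kappa)$, and
\begin{equation}\label{res}
\partial((a)\cup\beta)=v(a)\beta\qquad(a\in\kappa((\pi))^\times,\ \beta\in\br\kappa).
\end{equation}
In particular $\br\kappa$ injects into $\br\kappa((\pi))$. \emph{Faddeev's theorem} says that a class in $H^3(F(t))$ with zero residue at every closed point of $\mathbb A^1_F$ comes from a unique class in $H^3(F)$. See \S\S6.8--6.9 of \cite{GS17}.

For a smooth integral $F$-variety $Y$, the group $H^3_\nr(Y)$ consists of the classes in $H^3(F(Y))$ with zero residue at all points of codimension $1$. By Bloch--Ogus, it is the group of global sections of the Zariski sheaf associated with $V\mapsto H^3(V,\QZ(2))$ (Theorem 4.1.1 of \cite{CT95}). So its elements can be pulled back along morphisms and evaluated at field-valued points.

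\subsection*{Central simple algebras}
Let $A$ be a central simple algebra of degree $n$. For an extension $F$ of its center, put $N(F)=\Nrd(A_F^\times)$. This group is generated by the norms from the finite extensions of $F$ that split $A$ (\S2.6 of \cite{GS17}). Hence it depends only on the Brauer class, and the projection formula gives
\begin{equation}\label{norm}
(a)\cup[A]=0\qquad(a\in N(F)).
\end{equation}
It contains all $n$th powers, so Hensel's lemma gives
\begin{equation}\label{hensel}
1+\pi\kappa[[\pi]]\subseteq N(F)\qquad\text{when }F=\kappa((\pi)).
\end{equation}
By \emph{Amitsur's theorem}, a class in $\br F$ that is killed by every field extension splitting $A_F$ is a multiple of $[A_F]$ (Theorem 5.4.1 of \cite{GS17}). Over a $p$-adic field, a central division algebra has degree equal to its exponent, and its reduced norm is surjective (\S1.4 of \cite{PR94}).

\subsection*{Classifying varieties}
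Throughout, $E$ is a split semisimple simply connected $K$-group that is \emph{special}, meaning that $H^1(F,E)=1$ for all fields $F\supseteq K$. Examples are $\SL_r$ and $\Sp_{2r}$. For each such $F$, the group $E(F)$ is generated by the subgroups $u(F)$, where $u:\mathbb G_a\rightarrow E$ runs over the root subgroups for a split maximal $K$-torus \cite{Ste68}. For $\SL_r$, this is generation by elementary matrices.

Let $H\subseteq E$ be a closed subgroup and $Z=E/H$. Since $E$ is special, taking fibers of $E\rightarrow Z$ gives a bijection from the set of $E(F)$-orbits in $Z(F)$ to $H^1(F,H)$ (\S I.5.4 of \cite{Ser94}).

\subsection*{$p$-adic function fields}
The \emph{places} of $K$ are the closed points $v$ of $X$. The completion at $v$ is $K_v=\kappa(v)((\pi))$, with ring of integers $\mathcal O_v$. Let $\inv_v:H^3(K_v)\rightarrow\QZ$ be the residue followed by the invariant $\inv:\br\kappa(v)\simeq\QZ$. \emph{Weil reciprocity} says that $\sum_v\inv_v\gamma=0$ for $\gamma\in H^3(K)$, almost all terms being zero (Chapter II, Annexe, \S3 of \cite{Ser94}).

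A class $\beta\in\br K$ is \emph{unramified} at $v$ if its image in $\br K_v$ comes from a class $\beta(v)\in\br\kappa(v)$. This holds for almost all $v$, and it holds for all $v$ exactly when $\beta\in\br X$. In that case, \eqref{res} and Weil reciprocity show that
\[
\chi_\beta:\Pic X\rightarrow\QZ,\qquad v\mapsto\inv\beta(v)
\]
is a well-defined homomorphism. \emph{Lichtenbaum's theorem} says that $\beta\mapsto\chi_\beta$ is injective (Theorem 4 of \cite{Lic69}). The same paper shows that $H^1(k,\Pic\overline X)$ is dual to the group $\Pic^0(X)$ of classes of degree $0$, so the two forms of the hypothesis in Theorem \ref{B} are equivalent. We use only the first.

\subsection*{Strong approximation}
Throughout, $S$ is a non-empty set of places. The space $Z(\BA_K^S)$ is the restricted product of the $Z(K_v)$, $v\notin S$, with respect to the $\mathcal O_v$-points of a model of $Z$ over a dense open subset of $X$. The closure of $Z(K)$ in it is written $\overline{Z(K)}^S$, and \emph{strong approximation away from $S$} means that this closure is the whole space. As $X$ minus a closed point is affine, $K$ is dense in $\BA_K^S$ by the Chinese remainder theorem.

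\section{Failure of strong approximation}

We describe the closure of the rational points in terms of reduced norms, and then read off the counterexamples.

\subsection{Inner type}\label{inner}

Let $A$ be any central simple $K$-algebra, of degree $n$ and exponent $m$. Let $H=\SL_1(A)\subseteq E$ and $Z=E/H$. Write $m_v$ for the exponent of $A_{K_v}$, and put $m_S=\lcm_{v\in S}m_v$. These numbers divide $m$. If $A$ is unramified at $v$, then $m_v$ is the order of $A(v)$.

\begin{construction}\label{cons}
Let $R$ be a local $K$-algebra. Then $H^1(R,\GL_1(A))=1$, by Hilbert's Theorem 90 and Nakayama's lemma. Since $\Nrd$ identifies $\GL_1(A)/H$ with $\gm$, every $H$-torsor over $R$ has the form $\{\Nrd=a\}$, with $a\in R^\times$ unique up to a reduced norm. Taking for $R$ a field $F$, we get maps
\[
\delta:Z(F)\longrightarrow F^\times/N(F),
\]
natural in $F$, which are \emph{surjective} and whose \emph{fibers are the $E(F)$-orbits}. Now apply the same remark to the torsor $E\rightarrow Z$ over the local rings of $Z$. We get a finite cover of $Z$ by non-empty open sets $V_i$, and units $f_i$ on $V_i$, such that $f_i(x)$ represents $\delta(x)$ for every $x\in V_i(F)$.
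\end{construction}

\begin{lem}\label{local}
If $A$ is unramified at $v$, then $N(K_v)=\{a\in K_v^\times: m_v\mid v(a)\}$.
\end{lem}

\begin{proof}
Let $D$ be the division algebra over $\kappa(v)$ with class $A(v)$. It has degree $m_v$, and we may replace $A_{K_v}$ by $D((\pi))$. An element $\pi^j(d_0+d_1\pi+\cdots)$ with $d_0\in D^\times$ has reduced norm $\pi^{jm_v}(\Nrd(d_0)+\cdots)$, of valuation $jm_v$. Conversely, $N(K_v)$ contains $\pi^{m_v}$, the group $\kappa(v)^\times=\Nrd(D^\times)$, and $1+\pi\mathcal O_v$ by \eqref{hensel}.
\end{proof}

Define an abelian group, written additively, by
\[
C_S=\Coker\Big(K^\times\rightarrow\bigoplus_{v\notin S}K_v^\times/N(K_v)\Big).
\]

\begin{prop}\label{closure}
The rule $(x_v)\mapsto(\delta(x_v))$ defines a locally constant surjection $\Delta:Z(\BA_K^S)\rightarrow C_S$, and $\overline{Z(K)}^S=\Delta^{-1}(0)$.
\end{prop}

\begin{proof}
The cover $(V_i)$ and the units $f_i$ extend to a model of $Z$ over a dense open set $U\subseteq X$ on which $A$ is unramified. For $v\in U$, an $\mathcal O_v$-point $x$ lies in one member of the extended cover. Then $f_i(x)$ is a unit, so $\delta(x)=1$ by Lemma \ref{local}. Moreover $\delta$ is locally constant on every $Z(K_v)$, because $N(K_v)$ is open by \eqref{hensel}. Hence $\Delta$ is well defined and locally constant. It is surjective because $\delta$ is. It vanishes on $Z(K)$, hence on $\overline{Z(K)}^S$.

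For a root subgroup $u$, the map $(b,x)\mapsto u(b)x$ is continuous on $\BA_K^S\times Z(\BA_K^S)$ and sends $K\times Z(K)$ into $Z(K)$. As $K$ is dense in $\BA_K^S$, the set $\overline{Z(K)}^S$ is stable under $u(\BA_K^S)$. It is therefore stable under $E(K_v)$ acting on any one component $v\notin S$.

Now let $x=(x_v)$ satisfy $\Delta(x)=0$. Since $\delta$ is surjective over $K$, there is $z\in Z(K)$ with $x_v\in E(K_v)z$ for all $v\notin S$. So if we replace finitely many components of $z$ by those of $x$, we remain in $\overline{Z(K)}^S$. Every neighborhood of $x$ contains such a point, because $z$ is integral at almost all places. Hence $x\in\overline{Z(K)}^S$.
\end{proof}

By \eqref{norm} and Weil reciprocity, we have a homomorphism
\[
\lambda:C_S\rightarrow\QZ,\qquad(a_v)\mapsto m_S\sum_{v\notin S}\inv_v((a_v)\cup[A]).
\]
Indeed, for $a\in K^\times$ the factor $m_S$ kills the missing terms with $v\in S$.

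\begin{thm}\label{failure}
The variety $Z$ is stably rational. If $A$ is unramified at a place $v_0$ with $m_{v_0}\nmid m_S$, then $Z$ fails strong approximation away from $S$. When $S$ is finite, this occurs for some quaternion algebra $A$, with $E=\SL_4$.
\end{thm}

\begin{proof}
The variety $(E\times\GL_1(A))/H$ is a $\GL_1(A)$-torsor over $Z$ and an $E$-torsor over $\gm$. Both torsors are generically trivial and both groups are rational, so $Z$ is stably rational.

The hypothesis forces $v_0\notin S$. By \eqref{res}, $\lambda$ sends a uniformizer at $v_0$ to $m_S\inv A(v_0)\neq0$. So $C_S\neq0$, and Proposition \ref{closure} applies.

For finite $S$, pick $v_0\notin S$. Choose $f,g\in K^\times$ such that $f=1$ on $S$ and $(f(v_0),g(v_0))$ is the quaternion division algebra over $\kappa(v_0)$. Then $A=(f,g)$ is unramified at $v_0$, with $m_{v_0}=2$ and $m_S=1$. Left multiplication on $A$ embeds $H$ in $\SL_4$.
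\end{proof}

This proves Theorem \ref{A}. For $[A]\in\br X$, the criterion is equivalent to that of Theorem 2.6 of \cite{Zha23}.

\subsection{Outer type}

Zhang's criterion for unitary stabilizers (Corollary 2.11 of \cite{Zha23}) follows by base change. This subsection is not needed for Theorems \ref{A} and \ref{B}. Let $L/K$ be a quadratic field extension and $B$ a central simple $L$-algebra. Recall that $B$ has an $L/K$-unitary involution $\tau$ if and only if $\Cor_{L/K}[B]=0$ (Theorem 3.1 of \cite{KMRT98}).

\begin{cor}
Suppose that the places of $S$ are inert in $L$ and that $B$ is unramified above them. Suppose that a place $v_0$ splits into $w$ and $w'$, with $B$ unramified at $w$ and $2B(w)\neq0$. Then $Y=E/\SU(B,\tau)$ fails strong approximation away from $S$.
\end{cor}

\begin{proof}
Apply \S\ref{inner} to $Y_L=E_L/\SL_1(B)$ and the set $S'$ of places above $S$. For $v'\in S'$ above $v$, the relation $\Cor_{L/K}[B]=0$ gives $\Cor_{\kappa(v')/\kappa(v)}B(v')=0$. Corestriction preserves local invariants, so $m_{S'}=1$. The restriction of $\lambda\circ\Delta$ to $Y(\BA_K^S)$ is locally constant and vanishes on $Y(K)$.

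Over $K_{v_0}$, the involution $\tau$ is an anti-isomorphism $B_{L_w}\rightarrow B_{L_{w'}}$. The identifications of $\SU(B,\tau)$ with $\SL_1(B_{L_w})$ and with $\SL_1(B_{L_{w'}})$ differ by $g\mapsto\tau(g)^{-1}$, a map which on $\GL_1$ inverts reduced norms. Passing from $w$ to $w'$ thus inverts both $\delta$ and the Brauer class, so the two places contribute equally to $\lambda$. Take an adelic point that is the base point outside $v_0$ and whose class $\delta$ at $w$ is a uniformizer. There $\lambda\circ\Delta$ has the value $2\inv B(w)\neq0$.
\end{proof}

\begin{eg}
Let $S$ be finite, let $v_0\notin S$, and let $k$ contain the cube roots of unity. By prescribing values of functions at $S\cup\{v_0\}$, choose $L$ with $S$ inert and $v_0$ split. In the same way, choose a symbol algebra $B_0$ of degree $3$ over $L$, unramified above $S\cup\{v_0\}$, with $B_0(w)\neq0=B_0(w')$. If $\sigma$ generates $\mathrm{Gal}(L/K)$, any $B$ of class $[B_0]-\sigma[B_0]$ satisfies the hypotheses.
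\end{eg}

\section{The reciprocity obstruction}

We return to $Z=E/\SL_1(A)$. We show that the reciprocity map is $\lambda\circ\Delta$, and then that $\lambda$ is injective under the hypothesis of Theorem \ref{B}.

\subsection{Computing the obstruction}

The quotients $f_i/f_j$ of the units in Construction \ref{cons} lie in $N(K(Z))$. By \eqref{norm}, the classes $(f_i)\cup[A]\in H^3_\nr(V_i)$ therefore agree in $H^3(K(Z))$. They define a class $\rho\in H^3_\nr(Z)$ with $\rho(x)=(\delta(x))\cup[A]$ at every field-valued point $x$.

\begin{prop}\label{H3}
For every field $F\supseteq K$ we have $H^3_\nr(Z_F)=H^3(F)\oplus\langle\rho_F\rangle$, and the order of $\rho_F$ is the exponent of $A_F$.
\end{prop}

\begin{proof}
Choose $y\in Z(F(t))$ with $\delta(y)=t$. The residue of $j\rho(y)$ at $t=0$ is $j[A_F]$. So $j\rho_F$ is non-constant unless $j[A_F]=0$, in which case it is zero. Also $H^3(F)$ injects into $H^3_\nr(Z_F)$, as $Z(F)\neq\emptyset$. It remains to write a given $\alpha\in H^3_\nr(Z_F)$ as $c+j\rho_F$ with $c\in H^3(F)$.

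\smallskip\noindent\textbf{The value $\alpha(x)$ depends only on $\delta(x)$.}
Let $x\in Z(F')$ with $F'\supseteq F$, and let $u$ be a root subgroup. The pull-back of $\alpha$ to $\mathbb A^1_{F'}$ along $b\mapsto u(b)x$ is constant by Faddeev's theorem. Hence $\alpha$ is constant on $E(F')$-orbits.

\smallskip\noindent\textbf{The value at $y$.}
Let $\kappa((\pi))$ be the completion of $F(t)$ at a closed point $P\neq0$ of $\mathbb A^1_F$, where $\kappa\supseteq F$ is the residue field. Choose $y_0\in Z(\kappa)$ with $\delta(y_0)=t(P)$. By \eqref{hensel}, $\delta(y)=\delta(y_0)$ over $\kappa((\pi))$. So over this field $\alpha(y)=\alpha(y_0)$ comes from $H^3(\kappa)$, and $\alpha(y)$ has zero residue at $P$. Let $\beta\in\br F$ be its residue at $0$. Faddeev's theorem, applied to $\alpha(y)-(t)\cup\beta$, gives
\[
\alpha(y)=c+(t)\cup\beta,\qquad c\in H^3(F).
\]
If $F'/F$ splits $A$, then $\delta$ is trivial on $Z(F'(t))$. Over $F'(t)$, the class $\alpha(y)$ is then the value of $\alpha$ at the base point, so its residue $\beta_{F'}$ vanishes. By Amitsur's theorem, $\beta=j[A_F]$ for some $j$. Thus $\alpha'=\alpha-c-j\rho_F$ vanishes at $y$.

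\smallskip\noindent\textbf{The value at the generic point.}
Let $\xi$ be the generic point of $Z_F$, so that $\delta(\xi)=f_1$, and let $s$ be an indeterminate. The $F$-embedding $F(t)\rightarrow F(Z)(s)$ given by $t\mapsto f_1s^n$ carries $y$ to a point with the same $\delta$ as $\xi$. Hence $\alpha'(\xi)$ vanishes in $H^3(F(Z)(s))$. Since $H^3(F(Z))$ injects into this group, $\alpha'=0$.
\end{proof}

\begin{cor}\label{group}
The group $\overline H^3_{\nr,S}(Z)$ is cyclic of order $d=m/m_S$, generated by $m_S\rho$. Evaluation at this generator identifies its dual with $\frac1d\Z/\Z$, and the reciprocity map with $\lambda\circ\Delta$.
\end{cor}

\begin{proof}
Apply Proposition \ref{H3} over $K$ and over $K_v$. A class $c+j\rho$ vanishes on $Z_{K_v}$ exactly when $c_{K_v}=0$ and $m_v\mid j$. This gives the first statement. The second follows from the formula for $\rho(x)$.
\end{proof}

\subsection{Application to strong approximation}\label{application}

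Suppose that $[A]\in\br X$. By Lemma \ref{local} and \eqref{res}, taking valuations gives
\begin{equation}\label{pic}
C_S=\Pic X\,/\,\langle\, v\ (v\in S),\ \ m_vv\ (v\text{ any place})\,\rangle,\qquad\lambda=m_S\chi_A.
\end{equation}
Together with Proposition \ref{closure}, this describes $\overline{Z(K)}^S$ with no condition on the curve.

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{closure} and Corollary \ref{group}, it suffices to show that $\lambda:C_S\rightarrow\frac1d\Z/\Z$ is bijective and that $C_S$ has order $\gcd(I(S)/I(X),m)$. Consider the two maps
\[
\Z/m\Z\xleftarrow{\ \deg/I(X)\ }\Pic(X)/m\xrightarrow{\ \chi_A\ }\tfrac1m\Z/\Z .
\]
The left one is bijective because $\Pic^0(X)/m=0$. The right one is surjective, since $\chi_A$ has order $m$ by Lichtenbaum's theorem. By counting, it is bijective too.

Each place $v$ therefore has order $m_v$ in $\Pic(X)/m$. As $m_v\mid m$, the classes $m_vv$ generate exactly $m\Pic X$. By \eqref{pic}, $C_S$ is the quotient of $\Pic(X)/m$ by the subgroup generated by $S$. This subgroup is generated by $I(S)/I(X)$ on the left and by $1/m_S$ on the right. Hence
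\[
\Z/\gcd\!\big(\tfrac{I(S)}{I(X)},m\big)\Z\ \xleftarrow{\ \simeq\ }\ C_S\ \xrightarrow[\simeq]{\ \chi_A\ }\ \tfrac1m\Z\big/\tfrac1{m_S}\Z\ \xrightarrow[\simeq]{\ m_S\ }\ \tfrac1d\Z/\Z ,
\]
and the composite of the last two arrows is $\lambda$.
\end{proof}

We end by showing that Theorem \ref{B} is false without its hypothesis on $\Pic^0(X)$.

\begin{eg}
Let $p$ be odd and let $\varepsilon\in\Z_p^\times$ be a non-square. Let $X$ be the elliptic curve $y^2=x(x^2-p^2)$ over $\Q_p$, let $S=\{\infty\}$, and let $A=(p,\varepsilon)$. Then $m_v=2$ if $\deg v$ is odd, and $m_v=1$ otherwise. So $m_S=m=2$, and $\overline H^3_{\nr,S}(Z)=0$ by Corollary \ref{group}.

The class $\beta=(x,\varepsilon)$ lies in $\br X$, since the divisor of $x$ is divisible by $2$. The character $\chi_\beta$ kills $2\Pic X$. It kills $\infty$, because $x=(y/x)^2(1-p^2/x^2)^{-1}$ is a square in $K_\infty$. It also kills every $v$ of even degree. This is clear if $\kappa(v)/\Q_p$ has even residue degree, since $\varepsilon$ is then a square in $\kappa(v)$. Otherwise $p$ has even valuation in $\kappa(v)$. If $x(v)$ had odd valuation, then $x(v)^2-p^2$ would have even valuation and $y(v)^2$ odd valuation, which is absurd. So $x(v)$ has even valuation, and $\beta(v)=0$.

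By \eqref{pic}, $\chi_\beta$ factors through $C_S$. It takes the value $1/2$ at the point $(p,0)$, so $C_S\neq0$. Thus $Z$ fails strong approximation away from $S$, although the reciprocity obstruction is trivial.
\end{eg}

\end{document}
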